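\documentclass[12pt, draftclsnofoot, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bd}[1]{\langle #1\rangle}

\begin{document}
\title{Area Spectral Efficiency of Ultradense Cellular Networks under Optimal Interference Coordination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Without coordination, the area spectral efficiency (ASE) of a Poisson cellular network with bounded path loss saturates as the base station (BS) density $\lambda$ grows. This paper studies how far coordination can lift that plateau. The BSs know every channel gain of the infinite network and jointly choose arbitrary linear precoders for Gaussian codebooks across $D$ independent fading states. This includes scheduling, power control, and vector-space and ergodic interference alignment. For a far-field path loss exponent $\eta>2$ and a power $P\geq1$, the optimal ASE is shown to be of order
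$\lambda\ln(1+\min\{P,\mu/\lambda\})$, where $\mu=(1+\ln D)^{1/2-1/\eta}$,
provided that $\mu\geq\lambda^{(\eta-2)/(2\eta-2)}\ln^4(3\lambda)$. For unbounded fading the two bounds may differ by a factor $\ln(3+\lambda/\mu)$. Two consequences are sharp without these provisos. First, the ASE grows at least linearly in $\lambda$ if and only if $\ln D=\Omega(\lambda^{2\eta/(\eta-2)})$. At fixed power, successive cancellation and joint decoding at the users do not change this threshold. Second, at any fixed density the spectral efficiency per user has a ceiling that no transmit power can exceed, despite perfect channel knowledge. As $D\to\infty$ the ceiling equals $(\frac{\eta-2}{8}+o(1))\ln\ln D$ nats.
\end{abstract}

\section{Introduction}
Cellular networks have gained most of their throughput from smaller cells, and it is a basic question whether this can continue \cite{AZDG}. AlAmmouri, Andrews and Baccelli \cite{AAB} gave a general negative answer for uncoordinated networks. For bounded, integrable path loss satisfying mild conditions, the area spectral efficiency (ASE) converges to a constant as the base station (BS) density $\lambda$ grows. Their BSs transmit independently and their users treat interference as noise. They left open what advanced interference suppression would change.

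In principle it changes everything. Interference alignment gives each link of a finite network a constant rate, however many links there are, and the transmitters need not share data \cite{CJ,NGJV}. But the known schemes code across an enormous number of fading states. Whether the plateau is fundamental is therefore a quantitative question: \emph{what is the largest ASE at density $\lambda$ when $D$ fading states are available?} We study this question for the whole class of Gaussian codebooks with jointly optimized linear precoding.

\subsection{Related Work}
The plateau can be avoided by adding hardware. With $N_t$ antennas per BS and beamforming, the ASE scales as $\lambda\log(1+N_t/\lambda)$ \cite{AAB2}. With single antennas and unlimited diversity, ergodic alignment \cite{NGJV} gives linear scaling in dense networks on a bounded region \cite{Niesen,JAP1}. Its delay is exponential in the square of the number of users. Schemes trading rate for delay were given in \cite{KWG,JAP2}, and the optimal tradeoff was posed as an open problem in \cite{NGJV,JAP2}.

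The closest converses concern the degrees of freedom of a finite $K$-user channel. Bresler and Tse \cite{BT} solved the case $K=3$ for vector-space schemes. For $K\geq4$, Li and \"Ozg\"ur \cite{LO} showed that the degrees of freedom per user fall short of $1/2$ by at least a constant times $\min\{D^{-1/4},2^{(K-2)(K-3)/4}D^{-1/2}\}$. This still allows linear scaling with a constant $D$. Sun and Luo \cite{SL} treat one beam per user. At finite power, Krishnasamy, Niesen and Gupta \cite{KNG} bound a class of single-symbol phase alignment schemes, and Grokop, Tse and Yates \cite{GTY} show that line-of-sight channels need bandwidth growing with $K$. None of these results bounds the optimal ASE of a fading network with infinitely many interferers.

A related question is whether power, instead of density, brings unlimited gains. Lozano, Heath and Andrews \cite{LHA} argued that spectral efficiency has a power-independent ceiling even with cooperation; see also \cite{VK}. Their ceiling comes from channel gains that are unknown. The ceiling found here holds when all gains are known, for BSs that coordinate but do not share data.

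\subsection{Contributions}
Let $\eta>2$ be the far-field path loss exponent and put
\begin{equation}\label{eq:mu}
\mu=(1+\ln D)^{\frac12-\frac1\eta},\qquad \mu_0=\lambda^{\frac{\eta-2}{2\eta-2}}\ln^4(3\lambda).
\end{equation}
Theorem \ref{th:law} shows that for $\mu\geq\mu_0$ the optimal ASE at power $P$ is of order
\[
\lambda\ln\left(1+\min\{P,\mu/\lambda\}\right),
\]
up to a factor $\ln(3+\lambda/\mu)$ if the fading is unbounded. By comparison with \cite{AAB2}, optimal coordination across $D$ fading states is worth as much as $\mu$ antennas per BS. Corollary \ref{co:lin} gives the necessary and sufficient diversity for linear ASE growth. Theorem \ref{th:ic} extends these results to users who decode and cancel interference. Theorem \ref{th:ceil} gives the ceiling at unlimited power, with its exact leading constant.

The main step is the converse. We show that optimized interference behaves like a noise that is independent across fading states and proportional to the local transmit covariance. More precisely, adding such a noise changes the optimal sum rate very little. Repeating this over dyadic spatial scales removes the dependence on $P$.

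Several ingredients are borrowed. The achievable scheme is ergodic alignment \cite{NGJV}, with a quantizer that spends few bits on distant links. Lemma \ref{le:mix} is a matrix expander mixing lemma. It was suggested by the spectral analysis of abelian graph lifts \cite{ACKM} and the spectral route to dimension expanders \cite{LZ}. The optimality conditions in Appendix \ref{ap:noise} are of the ``polite water-filling'' type \cite{LLXL}.

The results have two limitations. The converse does not cover structured codes, rate splitting or data sharing among BSs. For $\mu<\mu_0$ it gives the upper bound $\lambda^{(\eta-2)/(2\eta-2)+o(1)}$, which we do not show to be attainable.

Section \ref{sec:model} describes the model and Section \ref{sec:metric} the metrics. Section \ref{sec:an} contains the results, Section \ref{sec:case} applies them to standard path loss models, and Section \ref{sec:conc} concludes. The longer proofs are in the appendices.

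\textit{\textbf{Notation}}: Rates are in nats, and $\ln^+x=\max\{0,\ln x\}$. We write $A^*$ for the conjugate transpose, $\|A\|$ and $\|A\|_F$ for the operator and Frobenius norms, and $\preceq$ for the positive semidefinite order. Positive constants $c,C$ may change from line to line. They depend only on the constants in \eqref{eq:L}, on the fading law, and on any subscript shown.

\section{System Model}\label{sec:model}
The BSs $x_i$ form a homogeneous Poisson point process on $\mathbb{R}^2$ with intensity $\lambda\geq1$. BS $i$ serves one user at a position $y_i$ with $|y_i-x_i|\leq1$. The user positions are otherwise arbitrary, and all positions are independent of the fading. Every node has one antenna. We call $(x_i,y_i)$ link $i$, and say that it belongs to a region if $x_i$ does.

\textbf{Propagation Model.} The mean gain from BS $i$ to user $j$ is $\ell_{ji}=L(|y_j-x_i|)$, where
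\begin{equation}\label{eq:L}
c_1(1+r)^{-\eta}\leq L(r)\leq L_0(1+r)^{-\eta},\qquad \eta>2,\quad c_1>0.
\end{equation}
Put $c_2=c_14^{-\eta}$. Two links in a square of side $a\geq1$ then satisfy $\ell_{ji}\geq c_2a^{-\eta}$.

\textbf{Fading and Diversity.} There are $D$ fading states, for example coherence blocks in time or frequency. The gains $h_{ji}(d)$, $1\leq d\leq D$, are independent copies of a complex variable $h$. The phase of $h$ is uniform and independent of $|h|$, and for some $\kappa>0$,
\[
\E|h|^2=1,\qquad \mathbb{P}(|h|^2>x)\leq2e^{-x/\kappa},\qquad \E\ln|h|>-\infty .
\]
Rayleigh, Nakagami and pure phase fading are examples. Each state is used $T$ times, and $n=DT$. The matrix of a link is $H_{ji}=\operatorname{diag}(h_{ji}(1),\dots,h_{ji}(D))\otimes I_T$. The noise has unit variance.

\textbf{Coordination.} A \emph{scheme} consists of an integer $T$ and, for every BS, an $n\times n$ covariance matrix $Q_i\succeq0$ with $\tr Q_i\leq nP$, where $P\geq1$. The $Q_i$ are arbitrary measurable functions of all positions and all gains in the network. The BSs use independent Gaussian codebooks with these covariances. The signal of BS $i$ has covariance
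\[
S_{ji}=\ell_{ji}H_{ji}Q_iH_{ji}^*
\]
at user $j$. The series $\sum_iS_{ji}$ converges almost surely because $\eta>2$. Diagonal $Q_i$ describe scheduling, frequency reuse and power control. General $Q_i$ describe all linear alignment schemes, exact or approximate, with any number of streams.

\section{Throughput performance metrics}\label{sec:metric}
For rates $R_j$, the average ASE is
\begin{equation}\label{eq:ase}
\limsup_{W\to\infty}\frac1{W^2}\,\E\sum_{x_j\in[0,W)^2}R_j .
\end{equation}

\begin{definition}(Optimal ASE)
$\cE(\lambda,D,P)$ is the supremum of \eqref{eq:ase} over all schemes, with
\[
R_j=\frac1n\ln\det\Big(I+\Big(I+\sum_{i\neq j}S_{ji}\Big)^{-1}S_{jj}\Big).
\]
\end{definition}

Here each user processes its $n$ samples optimally and treats the remaining interference as noise. The scheme $n=1$, $Q_i=P$ is the uncoordinated transmission studied in \cite{AAB}. The next definition also lets users decode interference.

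\begin{definition}(Optimal ASE with cancellation)
$\cE_{\rm IC}(\lambda,D,P)$ is the supremum of \eqref{eq:ase} over all schemes, finite decoding sets $E_j\ni j$ and rates $R_j\geq0$ such that
\begin{equation}\label{eq:mac}
n\sum_{i\in J}R_i\leq\ln\det\Big(I+\Big(I+\sum_{i\notin E_j}S_{ji}\Big)^{-1}\sum_{i\in J}S_{ji}\Big)\quad\text{for all $j$ and all }J\subseteq E_j .
\end{equation}
The sets and rates may depend on all positions and gains.
\end{definition}

Condition \eqref{eq:mac} is the multiple-access region of the signals decoded by user $j$, as in \cite{BET}. It contains successive cancellation in any order. Clearly $\cE\leq\cE_{\rm IC}$.

\section{Performance Analysis}\label{sec:an}
We begin with a lower bound. The scheme keeps at most $\nu$ active BSs per unit square and aligns interference inside squares of side $a$. Let $m(\lambda,\nu)=\E\min\{X,\nu\}$, where $X$ is Poisson with mean $\lambda$.

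\begin{lemma}\label{le:ach}
Let $\delta\in(0,1/2]$. For all integers $\nu,a\geq1$ with $\ln D\geq C_\delta\nu^2a^4$,
\[
\cE(\lambda,D,P)\geq\frac{(1-\delta)^3}{2}\,m(\lambda,\nu)\ln\Big(1+\frac{c_\delta}{P^{-1}+\nu a^{2-\eta}}\Big).
\]
\end{lemma}
\begin{proof}
See Appendix \ref{ap:ach}.
\end{proof}

The next four lemmas build the converse. For an $n\times n$ matrix $A$, let $A[d,d']$ be its $T\times T$ blocks, and let $\bd{A}$ be obtained by setting the blocks with $d\neq d'$ to zero. Block-diagonal matrices commute with every $H_{ji}$.

For a set $b$ of $K$ links, define $K\times K$ matrices by
\[
G(d,d')_{ji}=\mathbf 1\{j\neq i\}\,h_{ji}(d)h_{ji}(d')^*-\mathbf 1\{d=d'\},\qquad j,i\in b.
\]
A set $\cG$ of states is \emph{$\Lambda$-mixing} for $b$ if $\|G(d,d')\|\leq\Lambda$ for all $d,d'\in\cG$.

\begin{lemma}\label{le:mix}
Let $\cG$ be $\Lambda$-mixing for $b$. For all Hermitian matrices $A_j,B_i$ $(j,i\in b)$ on the coordinates of $\cG$,
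\[
\Big|\sum_{j\neq i}\tr(A_jH_{ji}B_iH_{ji}^*)-\sum_{j,i}\tr(\bd{A_j}\bd{B_i})\Big|
\leq\Lambda\Big(\sum_j\|A_j\|_F^2\Big)^{1/2}\Big(\sum_i\|B_i\|_F^2\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
The difference equals $\sum_{u,u'}\sum_{j,i}G(d_u,d_{u'})_{ji}(A_j)_{u'u}(B_i)_{uu'}$, where $u,u'$ run over coordinates and $d_u$ is the state of $u$. The inner sum has modulus at most $\Lambda(\sum_j|(A_j)_{u'u}|^2)^{1/2}(\sum_i|(B_i)_{uu'}|^2)^{1/2}$. Apply the Cauchy--Schwarz inequality to the outer sum.
\end{proof}

\begin{lemma}\label{le:rand}
For a fixed set of $K\geq1$ links there is a random set $\cG$ of states such that:
\begin{enumerate}
\item $\cG$ is $\Lambda$-mixing with $\Lambda=C\big(\sqrt{\ln D}+\sqrt K\ln^4(K+2)\big)$;
\item $|h_{ji}(d)|^2\leq C\ln(K+2)$ for all $d\in\cG$ and all $j,i$;
\item $\E[1-|\cG|/D]\leq CK^{-4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{ap:rand}.
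\end{proof}

We now introduce the artificial noise. To treat both metrics together, fix a scheme and a realization of the network, and attach a utility $\psi_j$ to each link.
\begin{itemize}
\item For $\cE$, take $E_j=\{j\}$, $r_j=\infty$ and $\psi_j(x)=x$.
\item For $\cE_{\rm IC}$, take the scheme's sets $E_j$, $r_j=nR_j$ and $\psi_j(x)=r_j(1-e^{-x/r_j})$, with $\psi_j=0$ if $r_j=0$.
\end{itemize}
In both cases, for $x\geq0$,
\begin{equation}\label{eq:psi}
0\leq\psi_j'(x)\leq1,\qquad x\psi_j'(x)\leq\psi_j(x)\leq\min\{x,r_j\}.
\end{equation}
For a finite set $b$ of links and $\varepsilon\geq0$, put
\begin{equation}\label{eq:N}
Z=I+\varepsilon\sum_{i\in b}\bd{Q_i},\qquad N_j=Z+\sum_{i\in b\setminus E_j}S_{ji},\qquad \rho_j=\ln\det(I+N_j^{-1}S_{jj}),
\end{equation}
and
\[
F_b(\varepsilon)=\frac1n\max\Big\{\sum_{j\in b}\psi_j(\rho_j):\ Q_i\succeq0,\ \tr Q_i\leq nP\ \ (i\in b)\Big\}.
\]
The covariances are re-optimized for each $b$ and $\varepsilon$, while $E_j$ and $\psi_j$ stay fixed. Let $F_b^{\cG}$ be the same function when all matrices are restricted to the coordinates of $\cG$, with the factor $1/n$ and the budget $nP$ unchanged.

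The noise $Z$ is independent across states, so it cannot be aligned. It grows with the signals, so it cannot be overcome by power. The key lemma says that it nevertheless costs little.

\begin{lemma}\label{le:noise}
Let $\cG$ be $\Lambda$-mixing for $b$. Suppose that $\ell_{ji}\geq\ell>0$ and $|h_{ji}(d)|^2\leq\tau_0$ for all $j,i\in b$ and $d\in\cG$. Put
\[
X_b=\frac{\tau_0}{n}\sum_{j\in b}\ \sum_{i\in(E_j\cap b)\setminus\{j\}}r_i ,
\]
which is zero in the absence of cancellation. Then for $0<\varepsilon\leq\varepsilon'$,
\[
F_b^{\cG}(\varepsilon)\leq e^{\varepsilon'/\ell}\Big[F_b^{\cG}(\varepsilon')+\big(3\Lambda+4\sqrt{X_b}\big)\ln\frac{\varepsilon'}{\varepsilon}\Big].
\]
\end{lemma}
\begin{proof}
First-order optimality bounds both the precoders and the receive filters in a suitable block-diagonal basis. Lemma \ref{le:mix} then bounds the derivative of $F_b^{\cG}$. The details are in Appendix \ref{ap:noise}.
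\end{proof}

Applying this at successively smaller scales reduces the infinite network to one square.

\begin{lemma}\label{le:scale}
Let $a\geq1$ and $\theta\in(0,1]$. Suppose that $\E F_b(\theta c_2a^{-\eta})\leq U$ whenever $b$ is the set of links in a fixed axis-parallel square of side $a$. Without cancellation, the ASE of the scheme is at most
\begin{equation}\label{eq:scale}
e^{2\theta}\frac{U}{a^2}+C_\theta\Big(\frac{\sqrt{\ln D}}{a^2}+\frac{\sqrt\lambda\,\ln^4(3\lambda a^2)}{a}\Big).
\end{equation}
With cancellation, it is at most twice \eqref{eq:scale}, with $C_\theta$ depending also on $P$.
\end{lemma}
\begin{proof}
See Appendix \ref{ap:scale}.
\end{proof}

We can now state the scaling law. Recall $\mu$ and $\mu_0$ from \eqref{eq:mu}.

\begin{theorem}\label{th:law}
Let $\mu_*=\max\{\mu,\mu_0\}$. Let $\tau=1$ if $|h|$ is bounded, and $\tau=\ln(3+\lambda/\mu_*)$ otherwise. For all $\lambda,D,P\geq1$,
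\begin{equation}\label{eq:law}
c\,\lambda\ln\Big(1+\min\Big\{P,\frac{\mu}{\lambda}\Big\}\Big)\leq\cE(\lambda,D,P)\leq C\,\lambda\ln\Big(1+\min\Big\{P,\frac{\tau\mu_*}{\lambda}\Big\}\Big).
\end{equation}
\end{theorem}

\begin{theorem}\label{th:ic}
The bounds \eqref{eq:law} also hold for $\cE_{\rm IC}(\lambda,D,P)$, with $C$ depending on $P$.
\end{theorem}
\begin{proof}
Both theorems follow from Lemmas \ref{le:ach} and \ref{le:scale} by a choice of $\nu$ and $a$. See Appendix \ref{ap:law}.
\end{proof}

The exponent of $\mu$ has a simple reading. With $\nu$ active BSs per unit area, interference from beyond distance $a$ has order $\nu a^{2-\eta}$. A constant rate per active link therefore needs alignment out to $a=\nu^{1/(\eta-2)}$, that is, among $\nu^{\eta/(\eta-2)}$ links. The available diversity aligns about $\sqrt{\ln D}$ links, which gives $\nu\approx\mu$.

\begin{corollary}\label{co:lin}
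Let $\lambda\to\infty$, with $D$ and $P\geq1$ arbitrary functions of $\lambda$.
\begin{enumerate}
\item $\cE=\Omega(\lambda)$ if and only if $\ln D=\Omega\big(\lambda^{2\eta/(\eta-2)}\big)$.
\item For $\frac{\eta-2}{2\eta-2}<\alpha<1$, we have $\cE=\lambda^{\alpha+o(1)}$ if and only if $\ln D=\lambda^{2\alpha\eta/(\eta-2)+o(1)}$.
\item If $\ln D\leq\lambda^{\eta/(\eta-1)}$, then $\cE=O\big(\lambda^{(\eta-2)/(2\eta-2)}\ln^5\lambda\big)$.
\end{enumerate}
For fixed $P$, the same statements hold for $\cE_{\rm IC}$.
\end{corollary}
\begin{proof}
By \eqref{eq:law}, $c\min\{\lambda,\mu\}\leq\cE\leq C\mu_*\ln(3+\lambda/\mu_*)$, and likewise for $\cE_{\rm IC}$. If $\mu=\Omega(\lambda)$, the lower bound is $\Omega(\lambda)$. If $\mu/\lambda\to0$ along a subsequence, then $\mu_*/\lambda\to0$ and the upper bound is $o(\lambda)$ there. This proves 1). For $\alpha$ as in 2), the same bounds show that $\cE=\lambda^{\alpha+o(1)}$ is equivalent to $\mu=\lambda^{\alpha+o(1)}$. In 3), $\mu_*=O(\mu_0)$.
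\end{proof}

The upper bound in Theorem \ref{th:law} stays finite as $P\to\infty$. Hence the spectral efficiency per user has a ceiling for every finite $D$. The last theorem identifies its leading term.

\begin{theorem}\label{th:ceil}
For every fixed $\lambda\geq1$,
\[
\lim_{D\to\infty}\ \frac{\sup_{P}\cE(\lambda,D,P)}{\lambda\,\ln\ln D}=\frac{\eta-2}{8}.
\]
\end{theorem}
\begin{proof}
See Appendix \ref{ap:ceil}.
\end{proof}

The limit does not depend on the density, the fading law or the near-field path loss. The scheme of Lemma \ref{le:ach} attains it using only causal knowledge of the gains inside a square. Noncausal knowledge of the whole network brings no first-order improvement.

\section{Case Studies}\label{sec:case}

\subsection{Single-slope models}
The functions $A\min(c_0,r^{-\eta})$, $A(c_0+r)^{-\eta}$, $A(c_0+r^\eta)^{-1}$ and $A(c_0^2+r^2)^{-\eta/2}$ considered in \cite{AAB} all satisfy \eqref{eq:L}. Their uncoordinated plateaus differ, but under coordination they obey the same law. Table \ref{tb} lists the exponents.

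For $\eta=4$, linear growth needs $\ln D$ of order $\lambda^4$. Doubling the density at a constant rate per user thus corresponds to raising $D$ to the sixteenth power. By Theorem \ref{th:ceil}, each additional bit per user has the same price, to first order. If $D$ is polynomial or even exponential in $\lambda$, the ASE is at most $\lambda^{1/3+o(1)}$.

\begin{table}[t]
\centering
\caption{Scaling under optimal coordination.}\label{tb}
\begin{tabular}{|c|c|c|c|}
\hline
$\eta$ & Order of $\mu$ & $\ln D$ needed for linear ASE & Ceiling per user\\ \hline
3 & $(\ln D)^{1/6}$ & $\lambda^6$ & $\frac18\ln\ln D$\\ \hline
4 & $(\ln D)^{1/4}$ & $\lambda^4$ & $\frac14\ln\ln D$\\ \hline
6 & $(\ln D)^{1/3}$ & $\lambda^3$ & $\frac12\ln\ln D$\\ \hline
\end{tabular}
\end{table}

\subsection{Multi-slope models}
A multi-slope function with a flat first segment satisfies \eqref{eq:L}, with $\eta>2$ its last exponent. The intermediate slopes affect only the constants. The plateau is caused by the path loss at short range, but the cost of leaving it is set by the path loss at long range.

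\subsection{LoS/NLoS models}
The averaged line-of-sight (LoS) and non-line-of-sight (NLoS) model of \cite{AAB} satisfies \eqref{eq:L} with the last NLoS exponent, provided that at large distances the LoS probability tends to zero and the LoS term is at most a constant times the NLoS term. The stretched exponential model does not satisfy the lower bound in \eqref{eq:L}, and our converse does not cover it.

\section{Conclusion}\label{sec:conc}
Coordination without data sharing can remove the densification plateau, but linear ASE growth requires $\exp(\Omega(\lambda^{2\eta/(\eta-2)}))$ fading states, and this number suffices. At fixed power, decoding the interference does not lower the requirement. At fixed density and unlimited power, the optimal spectral efficiency grows only doubly logarithmically in the diversity.

Three questions remain. The first is whether the term $\mu_0$, which comes from the term $\sqrt K$ in Lemma \ref{le:rand}, can be replaced by a power of $\ln\lambda$. The second is the effect of joint transmission by clusters of BSs. The third is whether structured codes can beat the law found here.

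\appendices

\section{Proof of Lemma \ref{le:ach}}\label{ap:ach}
Take $T=1$. In each unit square of the integer grid, activate $\nu$ BSs chosen by position, or all of them if there are fewer. Tile the plane by squares of side $a$, each of which has at most $\nu a^2$ active links. Condition on all positions.

\textit{Labels.} In a given square, label state $d$ by the cells of the complex grid of mesh $a^{-\eta/2}$ that contain the numbers $\sqrt{\ell_{ji}}\,h_{ji}(d)$, for all active $j\neq i$ in that square. An integer variable with second moment $s$ has entropy at most $\frac12\ln(1+s)+C$. The pair $(j,i)$ therefore contributes at most $\ln(1+\ell_{ji}a^\eta)+C$ to the entropy of the label. By \eqref{eq:L} and $|y_j-x_j|\leq1$, the sum over $i$ is at most
\[
C\nu\sum_{z\in\mathbb{Z}^2,\ |z|_\infty\leq a}\Big(1+\ln^+\frac{a}{1+|z|}\Big)\leq C\nu a^2 .
\]
So the label has entropy at most $H_0=C\nu^2a^4$.

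By Markov's inequality, the labels of probability below $e^{-2H_0/\delta}$ have total probability at most $\delta/2$. There are at most $e^{2H_0/\delta}$ other labels, which is at most $\delta D/2$ for a suitable $C_\delta$. Pair the states with equal labels in order of appearance. Each label leaves at most one state unpaired. Hence the expected number of pairs is at least $(1-\delta)D/2$.

\textit{Transmission.} Each active BS sends a fresh Gaussian symbol of variance $P$ in every state, except that it repeats its earlier symbol in the second state of a pair. For a pair $(d,d')$, user $j$ subtracts its two observations. The desired signal then has power $P\ell_{jj}|h_{jj}(d)-h_{jj}(d')|^2$. The noise has power $2$. The interference from the same square has power at most $2P\nu a^{2-\eta}$. Whatever the pairings in other squares, their interference has power at most
\begin{equation}\label{eq:out}
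2P\sum_{i\text{ active, outside}}\ell_{ji}\big(|h_{ji}(d)|^2+|h_{ji}(d')|^2\big).
\end{equation}

Call a unit square interior if its distance to the boundary of its $a$-square is at least $\lfloor\delta a/4\rfloor$. At least a fraction $1-\delta$ of the unit squares are interior. For a link in one of them, \eqref{eq:out} has mean at most $C_\delta P\nu a^{2-\eta}$.

The direct gains and the gains in \eqref{eq:out} are independent of the labels of the square. Also $\ell_{jj}\geq c_12^{-\eta}$, and $h$ has no atoms. Using Markov's inequality for \eqref{eq:out}, we find that with conditional probability at least $1-\delta$ the signal-to-interference-plus-noise ratio of a given pair is at least $c_\delta/(P^{-1}+\nu a^{2-\eta})$.

The quantity $DR_j$ is the mutual information between the symbols of BS $j$ and the observations of user $j$. The symbols are independent, so it is at least the sum over pairs of the mutual informations between a symbol and the corresponding difference. Each unit square has $m(\lambda,\nu)$ active links on average, and the lemma follows.

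\section{Proof of Lemma \ref{le:rand}}\label{ap:rand}
For $K$ below any fixed constant, take $\cG=\emptyset$. So let $K$ be large, and put
\[
\tau_0=\max\{3,6\kappa\}\ln K,\qquad k=\lceil\tau_0^5\rceil\leq K,\qquad v=\E|h|^4+1 .
\]
We use two standard facts \cite{Ver}. The unit sphere of $\mathbb{C}^K$ has a $1/4$-net $\mathcal N$ with at most $9^{2K}$ points, and $\|M\|\leq2\max_{x,y\in\mathcal N}\operatorname{Re}x^*My$ for every $K\times K$ matrix $M$. A sum of independent real variables with ranges of lengths $w_i$ exceeds its mean by $u$ with probability at most $\exp(-2u^2/\sum w_i^2)$ (Hoeffding's inequality).

Call a state $d$ regular if
\begin{itemize}
\item[(i)] $|h_{ji}(d)|^2\leq\tau_0$ for all $j,i$;
\item[(ii)] $\|G(d,d)\|\leq10\tau_0\sqrt K$;
\item[(iii)] every $k\times k$ submatrix of $(|h_{ji}(d)|^4)$ has average entry at most $v$.
\end{itemize}
Condition (i) fails with probability at most $2K^{-4}$. When it holds, $|h_{ji}(d)|^2$ equals $g_{ji}=\min\{|h_{ji}(d)|^2,\tau_0\}$, and $0\leq1-\E g_{ji}\leq2\kappa K^{-6}$. Thus $G(d,d)$ differs from the matrix $(\mathbf 1\{j\neq i\}(g_{ji}-\E g_{ji}))$ by at most $2$ in norm. By the two facts, the latter matrix has norm above $2\tau_0\sqrt{20K}$ with probability at most $9^{4K}e^{-10K}\leq e^{-K}$. By Hoeffding's inequality, (iii) fails for $(g_{ji}^2)$ with probability at most $K^{2k}\exp(-2k^2/\tau_0^4)\leq K^{-4k}$. Hence a state is irregular with probability at most $CK^{-4}$.

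Regularity depends only on the moduli of the gains. Condition on them, and let $d\neq d'$ be regular. The entries of $G=G(d,d')$ are then independent, centered and bounded by $\tau_0$.

For $x,y\in\mathcal N$, let $x'$ and $y'$ keep only the entries of squared modulus at most $1/k$. Fewer than $k$ entries are removed from each vector. Bounding the corresponding rows and columns of $G$ in Frobenius norm gives
\[
|x^*Gy-x'^*Gy'|\leq2\tau_0\sqrt{kK}.
\]
A vector with entries in $[0,1/k]$ and sum at most $1$ is dominated by a convex combination of uniform distributions on $k$-element sets. Since $|G_{ji}|^2\leq(|h_{ji}(d)|^4+|h_{ji}(d')|^4)/2$, condition (iii) gives
\[
\sum_{j,i}|x'_j|^2|y'_i|^2|G_{ji}|^2\leq v .
\]
Therefore $\mathbb{P}(\operatorname{Re}x'^*Gy'>u)\leq e^{-u^2/(2v)}$.

Take $u^2=2v(2\ln D+10K)$ and a union bound over $x,y,d,d'$. With probability at least $1-e^{-K}$, all regular $d\neq d'$ satisfy $\|G(d,d')\|\leq2u+4\tau_0\sqrt{kK}$. On this event let $\cG$ be the set of regular states, and otherwise let $\cG=\emptyset$. As $\tau_0\sqrt k\leq C\ln^4K$, all three claims hold.

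\section{Proof of Lemma \ref{le:noise}}\label{ap:noise}
Write $F=F_b^{\cG}$ and assume $\cG\neq\emptyset$. All sums are over $b$, and all matrices have size at most $n$. The function $F$ is a maximum over a compact set of smooth functions with uniformly bounded $\varepsilon$-derivative, so it is Lipschitz. Fix $\varepsilon>0$ at which it is differentiable, and fix a maximizer $(Q_i)$. Put
\[
A_j=\psi_j'(\rho_j)\big(N_j^{-1}-(N_j+S_{jj})^{-1}\big),\qquad \sA=\sum_j\bd{A_j},\qquad \sQ=\sum_i\bd{Q_i}.
\]
The derivative of $F$ equals that of the objective at the maximizer, so
\begin{equation}\label{eq:der}
-nF'(\varepsilon)=\tr(\sA\sQ).
\end{equation}

\textit{Step 1: bounds on filters and precoders.} We have $0\preceq A_j\preceq N_j^{-1}\preceq(I+\varepsilon\sQ)^{-1}$. Apply $x/(1+x)\leq\ln(1+x)$ to the eigenvalues of $N_j^{-1}S_{jj}$ and use \eqref{eq:psi}. This gives
\begin{equation}\label{eq:leak}
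\tr(A_jN_j)=\psi_j'(\rho_j)\tr\big((N_j+S_{jj})^{-1}S_{jj}\big)\leq\psi_j(\rho_j)\leq r_j .
\end{equation}
The gradient of $\sum_j\psi_j(\rho_j)$ with respect to $Q_i$ is
\[
\nabla_i=\psi_i'(\rho_i)\ell_{ii}H_{ii}^*(N_i+S_{ii})^{-1}H_{ii}-\varepsilon\sA-\sum_{j:\,i\notin E_j}\ell_{ji}H_{ji}^*A_jH_{ji}.
\]
For any vector $w$, the matrix $Q_i-tQ_i^{1/2}ww^*Q_i^{1/2}$ is feasible for small $t>0$. Optimality therefore gives $Q_i^{1/2}\nabla_iQ_i^{1/2}\succeq0$. With $M_i=\sqrt{\ell_{ii}}H_{ii}Q_i^{1/2}$, so that $S_{ii}=M_iM_i^*$, it follows that
\[
\varepsilon Q_i^{1/2}\sA Q_i^{1/2}\preceq\psi_i'(\rho_i)M_i^*(N_i+M_iM_i^*)^{-1}M_i\preceq I .
\]
Taking traces and using \eqref{eq:leak} also gives $\varepsilon\tr(\sA Q_i)\leq r_i$.

\textit{Step 2: a change of basis.} Let $0<\sigma\leq1/\varepsilon$, $\sA_\sigma=\sA+\sigma I$ and $\sQ_\sigma=\sQ+\sigma I$. Let $\Gamma$ be the positive square root of
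\[
\sA_\sigma^{-1/2}\big(\sA_\sigma^{1/2}\sQ_\sigma\sA_\sigma^{1/2}\big)^{1/2}\sA_\sigma^{-1/2}.
\]
It is block-diagonal and satisfies $\Gamma^2\sA_\sigma\Gamma^2=\sQ_\sigma$. Define
\[
Y=\sqrt\varepsilon\,\Gamma\sA_\sigma\Gamma=\sqrt\varepsilon\,\Gamma^{-1}\sQ_\sigma\Gamma^{-1},\qquad
\tilde A_j=\sqrt\varepsilon\,\Gamma A_j\Gamma,\qquad \tilde Q_i=\sqrt\varepsilon\,\Gamma^{-1}Q_i\Gamma^{-1}.
\]
Then $\sum_j\bd{\tilde A_j}\preceq Y$ and $\sum_i\bd{\tilde Q_i}\preceq Y$. With $\omega=\varepsilon\sigma nP$, Step 1 gives
\[
\tilde A_j\preceq Y^{-1},\qquad \tilde Q_i\preceq(1+\omega)Y^{-1},\qquad \tr(Y\tilde Q_i)\leq r_i+\omega .
\]
Since $Y$ is block-diagonal,
\begin{equation}\label{eq:frob}
\sum_j\|\tilde A_j\|_F^2\leq\sum_j\tr(Y^{-1}\tilde A_j)\leq n,\qquad \sum_i\|\tilde Q_i\|_F^2\leq(1+\omega)n .
\end{equation}
Because $\Gamma$ commutes with $H_{ji}$, the numbers
\[
z_{ji}=\big\|\tilde A_j^{1/2}H_{ji}\tilde Q_i^{1/2}\big\|_F^2=\varepsilon\tr(A_jH_{ji}Q_iH_{ji}^*)
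\]
do not depend on $\sigma$. Moreover $\sum_{j,i}\tr(\bd{\tilde A_j}\bd{\tilde Q_i})=\varepsilon\tr(\sA\sQ)$. Apply Lemma \ref{le:mix} with \eqref{eq:frob} and let $\sigma\to0$:
\begin{equation}\label{eq:main}
\varepsilon\tr(\sA\sQ)\leq\Lambda n+\sum_{j\neq i}z_{ji}.
\end{equation}

\textit{Step 3: interference that is not decoded.} Since $N_j\succeq\ell\sum_{i\notin E_j}H_{ji}Q_iH_{ji}^*$, inequality \eqref{eq:leak} gives
\begin{equation}\label{eq:undec}
\sum_j\sum_{i\notin E_j}z_{ji}\leq\frac\varepsilon\ell\sum_j\tr(A_jN_j)\leq\frac\varepsilon\ell\,nF(\varepsilon).
\end{equation}

\textit{Step 4: interference that is decoded.} For $y>0$, let $\Pi$ be the spectral projector of $Y$ on $(0,y]$. It is block-diagonal, and
\[
z_{ji}\leq2\big\|\tilde A_j^{1/2}\Pi H_{ji}\tilde Q_i^{1/2}\big\|_F^2+2\big\|\tilde A_j^{1/2}(I-\Pi)H_{ji}\tilde Q_i^{1/2}\big\|_F^2 .
\]
Apply Lemma \ref{le:mix} to $\Pi\tilde A_j\Pi$ and $\Pi\tilde Q_i\Pi$. The first squared norm, summed over all $j\neq i$, is at most $\tr(\Pi Y^2)+(1+\omega)\Lambda n\leq(y^2+(1+\omega)\Lambda)n$.

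Next, $(I-\Pi)\tilde A_j(I-\Pi)\preceq(I-\Pi)Y^{-1}\preceq y^{-2}Y$ and $H_{ji}^*YH_{ji}\preceq\tau_0Y$. So the second squared norm is at most $\tau_0(r_i+\omega)/y^2$. Let $\sigma\to0$ and optimize over $y$:
\begin{equation}\label{eq:dec}
\sum_j\sum_{i\in E_j\setminus\{j\}}z_{ji}\leq\inf_{y>0}2n\big(y^2+\Lambda+X_b/y^2\big)=n\big(2\Lambda+4\sqrt{X_b}\big).
\end{equation}

Combining \eqref{eq:der} and \eqref{eq:main}--\eqref{eq:dec}, for almost every $\varepsilon$,
\[
-F'(\varepsilon)\leq\frac{3\Lambda+4\sqrt{X_b}}{\varepsilon}+\frac{F(\varepsilon)}{\ell}.
\]
Multiplying by $e^{\varepsilon/\ell}$ and integrating from $\varepsilon$ to $\varepsilon'$ proves the lemma.

\section{Proof of Lemma \ref{le:scale}}\label{ap:scale}
Let $K=|b|$ and $w_b(d)=\sum_{j,i\in b}|h_{ji}(d)|^2$. We first record three properties of $F_b$:
\begin{align}
F_b(\varepsilon)&\leq\sum_{b'}F_{b'}(\varepsilon)\quad\text{if the sets $b'$ partition $b$},\label{eq:p1}\\
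F_b(0)&\leq F_b(\varepsilon)+\varepsilon K^2P,\label{eq:p2}\\
F_b^{\cG}(\varepsilon)\leq F_b(\varepsilon)&\leq F_b^{\cG}(\varepsilon)+\frac KD\sum_{d\notin\cG}\ln\Big(1+\frac{L_0w_b(d)}{\varepsilon}\Big).\label{eq:p3}
\end{align}
Property \eqref{eq:p1} holds because $\rho_j$ decreases as $N_j$ increases. Property \eqref{eq:p2} holds because $-\partial\rho_j/\partial\varepsilon\leq\sum_i\tr Q_i\leq nKP$. The left side of \eqref{eq:p3} follows by extending covariances by zero.

For the right side of \eqref{eq:p3}, view $\rho_j$ as a mutual information in a channel whose Gaussian noise has covariance $Z$ and is thus independent across states. By the chain rule, the observations in a state $d\notin\cG$ add at most their differential entropy minus that of the noise in that state. Their covariance is at most $Z[d,d]+L_0w_b(d)\sum_iQ_i[d,d]\preceq(1+L_0w_b(d)/\varepsilon)Z[d,d]$. So they add at most $T\ln(1+L_0w_b(d)/\varepsilon)$, and $\psi_j$ is increasing and $1$-Lipschitz.

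\textit{The recursion.} Fix an integer $s\geq1$. For $0\leq k\leq s$ put
\[
a_k=2^ka,\qquad \varepsilon_k=\theta2^{-k}c_2a_k^{-\eta},
\]
and put $\varepsilon_{s+1}=\varepsilon_s/(P\lambda^2a_s^4)$. Subdivide a square of side $a_s$ dyadically. Let $\mathcal B_k$ be the family of link sets of its subsquares of side $a_k$, and let $b_s$ be the set of all its links.

For $b\in\mathcal B_k$, take $\cG_b$ and $\Lambda_b$ from Lemma \ref{le:rand}. Lemma \ref{le:noise} with $\ell=c_2a_k^{-\eta}$ and \eqref{eq:p3} give
\[
F_b(\varepsilon_{k+1})\leq e^{\theta2^{-k}}\big(F_b(\varepsilon_k)+e_b\big),
\]
where
\[
e_b=\big(3\Lambda_b+4\sqrt{X_b}\big)\ln\frac{\varepsilon_k}{\varepsilon_{k+1}}+\frac{|b|}D\sum_{d\notin\cG_b}\ln\Big(1+\frac{L_0w_b(d)}{\varepsilon_{k+1}}\Big),
\]
and $e_b=0$ for empty $b$. Start from \eqref{eq:p2}, and alternate this inequality with \eqref{eq:p1}. The result is
\begin{equation}\label{eq:chain}
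F_{b_s}(0)\leq\varepsilon_{s+1}|b_s|^2P+e^{2\theta}\Big(\sum_{b\in\mathcal B_0}F_b(\varepsilon_0)+\sum_{k=0}^s\sum_{b\in\mathcal B_k}e_b\Big).
\end{equation}
Dropping the interference from outside $b_s$ can only increase $\rho_j$. Without cancellation, this gives $\sum_{j\in b_s}R_j\leq F_{b_s}(0)$. With cancellation, \eqref{eq:mac} for $J=\{j\}$ gives $\rho_j\geq r_j$. Since $\psi_j(r_j)\geq r_j/2$, we get $\sum_{j\in b_s}R_j\leq2F_{b_s}(0)$.

\textit{The error terms.} Condition on the positions, and let $b\in\mathcal B_k$ have $K\geq1$ links. Use $\ln(1+xw)\leq\ln(1+x)+\sqrt w$, the Cauchy--Schwarz inequality, $\E w_b(d)=K^2$, and part 3) of Lemma \ref{le:rand}. The second term of $e_b$ then has mean at most $C\ln(2+1/\varepsilon_{k+1})$.

Without cancellation, $X_b=0$. With cancellation, apply \eqref{eq:mac} to $J=E_j\cap b$, followed by Hadamard's inequality, $\ln(1+xy)\leq\ln(1+x)+\ln(1+y)$ and Jensen's inequality:
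\[
\frac1n\sum_{i\in E_j\cap b}r_i\leq\frac1n\ln\det\Big(I+\sum_{i\in b}S_{ji}\Big)\leq\frac1D\sum_d\ln(1+L_0w_b(d))+\ln(1+KP).
\]
Hence $\E\sqrt{X_b}\leq C_P\sqrt K\ln(K+2)$, which is absorbed in the bound on $\Lambda_b$. This is the only place where a constant acquires a dependence on $P$.

Now average over $K$, which is Poisson with mean $\bar K=\lambda a_k^2\geq1$, using
\[
\sqrt K\ln^4(K+2)\leq C\sqrt{\bar K}\ln^4(3\bar K)\,(1+K/\bar K).
\]
For $k<s$ we have $\varepsilon_k/\varepsilon_{k+1}=2^{\eta+1}$ and $\ln(2+1/\varepsilon_{k+1})\leq C_\theta\ln(3a_k)$. Therefore
\[
\frac{\E e_b}{a_k^2}\leq C_\theta\Big(\frac{\sqrt{\ln D}}{a_k^2}+\frac{\sqrt\lambda\,\ln^4(3\lambda a_k^2)}{a_k}\Big).
\]
The sum of these bounds over $k$ is at most a constant times the bound for $k=0$. For $k=s$ there is an extra factor $C\ln(3P\lambda a_s)$, and the resulting bound tends to zero as $s\to\infty$. The first term of \eqref{eq:chain} has mean at most $2\varepsilon_s$.

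These estimates do not depend on the location of the large square. Cover $[0,W)^2$ by $\lceil W/a_s\rceil^2$ such squares, let $W\to\infty$, and then let $s\to\infty$. This gives \eqref{eq:scale}.

\section{Proof of Theorems \ref{th:law} and \ref{th:ic}}\label{ap:law}
\textit{Lower bound.} It suffices to treat $\cE$. If $D$ is below a fixed constant $D_0$, then $\mu\leq C$. In that case, activate one BS in each nonempty unit square and send independent symbols. The mean interference is at most $CP$, so $\cE\geq c$, which is enough.

For $D\geq D_0$, use Lemma \ref{le:ach} with
\[
\delta=\tfrac12,\qquad\nu=\lfloor\min\{\lambda,\mu\}\rfloor,\qquad a=\big\lfloor(\ln D/(C_\delta\nu^2))^{1/4}\big\rfloor .
\]
Since $\nu^2\leq(1+\ln D)^{1-2/\eta}$, we have $a\geq1$ when $D_0$ is large. Also $a^{\eta-2}/\nu\geq c(\mu/\nu)^{\eta/2}\geq c\mu/\nu$. If $X$ is Poisson with mean $\nu\leq\lambda$, then $m(\lambda,\nu)\geq\nu-\frac12\E|X-\nu|\geq\nu/2$. Thus
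\[
\cE\geq c\,\nu\ln\big(1+\min\{P,\mu/\nu\}\big).
\]
If $\mu\leq\lambda$, this is at least $c\mu$. If $\mu>\lambda$, then $\lambda/2\leq\nu\leq\lambda$. In both cases the lower bound in \eqref{eq:law} follows.

\textit{Upper bound in terms of $P$.} Ignore all interference. Hadamard's and Jensen's inequalities give $R_j\leq\ln(1+P)+D^{-1}\sum_d\ln(1+L_0|h_{jj}(d)|^2)$. Hence $\cE_{\rm IC}\leq C\lambda\ln(1+P)$.

\textit{Upper bound in terms of $\mu_*$.} For any covariances, with $Z$ as in \eqref{eq:N}, put
\begin{equation}\label{eq:p}
p_j(d)=\frac\varepsilon T\tr\big(Z[d,d]^{-1}Q_j[d,d]\big),\qquad\text{so that}\qquad\sum_{j\in b}p_j(d)\leq1 .
\end{equation}
The determinant of a positive definite matrix is at most the product of the determinants of its diagonal blocks. Together with the inequality of arithmetic and geometric means, this gives
\begin{equation}\label{eq:single}
\rho_j\leq\ln\det(I+Z^{-1}S_{jj})\leq T\sum_d\ln\Big(1+\frac{L_0}{\varepsilon}|h_{jj}(d)|^2p_j(d)\Big).
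\end{equation}
For $t>0$ we have $\ln(1+xg)\leq\ln(1+xt)+\ln^+(g/t)$. By concavity and $\psi_j(x)\leq x$,
\[
F_b(\varepsilon)\leq K\ln\Big(1+\frac{L_0t}{\varepsilon K}\Big)+\frac1D\sum_{j\in b}\sum_d\ln^+\frac{|h_{jj}(d)|^2}{t}.
\]
The first term is concave in $K$. For a square of side $a$ and $\varepsilon=c_2a^{-\eta}$, it follows that
\begin{equation}\label{eq:U}
\frac{\E F_b(\varepsilon)}{a^2}\leq\lambda\ln\Big(1+\frac{Cta^{\eta-2}}{\lambda}\Big)+\lambda\,\E\ln^+\frac{|h|^2}{t}.
\end{equation}
Put $\nu_*=\min\{\lambda,\mu_*\}$. For bounded fading take $t=\operatorname{ess\,sup}|h|^2$, so that the last term vanishes. Otherwise take $t=\kappa\tau$. The last term is then at most $\lambda\E(|h|^2-t)^+/t\leq2\lambda e^{-\tau}\leq2\nu_*$.

Apply Lemma \ref{le:scale} with $\theta=1$ and $a^2=\mu_*^{\eta/(\eta-2)}/\nu_*$. Then $\sqrt{\ln D}/a^2\leq\nu_*$. Moreover $a\geq\mu_*^{1/(\eta-2)}\geq\lambda^{1/(2\eta-2)}\geq1$, and $\ln^4(3\lambda a^2)/a$ is decreasing in $a\geq1$ up to a constant factor. Hence
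\[
\frac{\sqrt\lambda\,\ln^4(3\lambda a^2)}{a}\leq C\mu_0\leq C\nu_* .
\]
Finally, $a^{\eta-2}/\lambda$ equals $\mu_*/\lambda$ if $\mu_*\leq\lambda$, and equals $(\mu_*/\lambda)^{\eta/2}$ otherwise. So both $\nu_*$ and the first term of \eqref{eq:U} are at most $C\lambda\ln(1+\tau\mu_*/\lambda)$. Since \eqref{eq:U} holds for both choices of $\psi_j$, this proves both theorems.

\section{Proof of Theorem \ref{th:ceil}}\label{ap:ceil}
\textit{Lower bound.} Fix $\delta$ and $\nu$. In Lemma \ref{le:ach}, take $a=\lfloor(\ln D/(C_\delta\nu^2))^{1/4}\rfloor$ and let $P\to\infty$. This gives
\[
\liminf_{D\to\infty}\frac{\sup_P\cE(\lambda,D,P)}{\ln\ln D}\geq(1-\delta)^3m(\lambda,\nu)\frac{\eta-2}{8}.
\]
Let $\delta\to0$ and $\nu\to\infty$, so that $m(\lambda,\nu)\to\lambda$.

\textit{Upper bound.} Fix $\theta\in(0,1]$ and $q\geq1$. Let $a$ be the least multiple of $q$ that is at least $(1+\ln D)^{1/4}$, and put $\varepsilon=\theta c_2a^{-\eta}$. Divide a square of side $a$ into subsquares of side $q$. In each subsquare, group the links into pairs by position, leaving at most one singleton. The number $M$ of groups satisfies
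\[
\E M\leq\bar M=\tfrac12(\lambda+q^{-2})a^2 .
\]
For a pair $\{i,j\}$ we have $N_i\succeq Z+S_{ij}$ and $N_j\succeq Z$. Therefore
\begin{equation}\label{eq:pair}
\rho_i+\rho_j\leq\ln\det\big(I+Z^{-1}(S_{ii}+S_{ij})\big)+\ln\frac{\det(I+Z^{-1}S_{jj})}{\det(I+Z^{-1}S_{ij})}.
\end{equation}

Since $Z$ commutes with the channel matrices, both determinants in the last term have the form $f(V)=\det(I+V^{1/2}BV^{1/2})$. Here $B=Z^{-1/2}Q_jZ^{-1/2}$, and $V$ is the positive diagonal matrix $\ell_{jj}H_{jj}^*H_{jj}$ or $\ell_{ij}H_{ij}^*H_{ij}$. The function $f(V)=\det(I+B^{1/2}VB^{1/2})$ is increasing in $V$. For diagonal $\Delta\succeq I$,
\[
f(\Delta V)=\det\Delta\,\det(\Delta^{-1}+V^{1/2}BV^{1/2})\leq f(V)\det\Delta .
\]
So the last term of \eqref{eq:pair} is at most
\[
T\sum_d\ln^+\frac{\ell_{jj}|h_{jj}(d)|^2}{\ell_{ij}|h_{ij}(d)|^2}.
\]
Given the positions, this has mean at most $C_qn$, because $\ell_{ij}\geq c_2q^{-\eta}$ and $\E|\ln|h||<\infty$.

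As in \eqref{eq:single}, the first term of \eqref{eq:pair} is at most
\[
T\sum_d\Big[\ln\big(1+|h_{ii}(d)|^2+|h_{ij}(d)|^2\big)+\ln\Big(1+\frac{L_0}\varepsilon\big(p_i(d)+p_j(d)\big)\Big)\Big].
\]
A singleton obeys the analogous bound by \eqref{eq:single}. Sum over the groups, and use \eqref{eq:p} and concavity. The terms involving the $p_j(d)$ contribute at most $nM\ln(1+L_0/(\varepsilon M))$, which is increasing and concave in $M$. The other terms do not depend on the covariances. Hence
\[
\E F_b(\varepsilon)\leq\bar M\ln\Big(1+\frac{L_0}{\varepsilon\bar M}\Big)+C_q\bar M\leq\bar M\big((\eta-2)\ln a+C_{\theta,q}\big).
\]
Since $a^2\geq\sqrt{\ln D}$, Lemma \ref{le:scale} gives, for every $P$,
\[
\cE(\lambda,D,P)\leq e^{2\theta}\,\frac{\lambda+q^{-2}}{2}\,(\eta-2)\ln a+C_{\theta,q,\lambda}.
\]
As $D\to\infty$, $\ln a/\ln\ln D\to1/4$. Letting $\theta\to0$ and $q\to\infty$ afterwards completes the proof.

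\end{document}
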